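\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\, \mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\fin}{f_{\rm in}}

\title[A short proof of decay for the non-cutoff Boltzmann equation]{A short proof of polynomial decay estimates for the non-cutoff Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henderson, Snelson, and Tarfulea showed that the inhomogeneous non-cutoff Boltzmann equation with soft potentials preserves pointwise polynomial decay in velocity, as long as a low-order moment and an $L^p_v$-norm stay bounded. We give a short proof of their theorem. At a contact point with a barrier, the collision operator reduces to one nonnegative double integral, and the two orders of integration give the two estimates that are needed. The proof covers every decay exponent above $3+\gamma+2s$, and it replaces an iterated exponential bound by a single exponential whose rate is a multiple of $\|f*|\cdot|^\gamma\|_{L^\infty}$.
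\end{abstract}

\maketitle

\section{Introduction}

The Boltzmann equation describes a dilute gas through its density $f(t,x,v)\geq 0$, where $t\geq0$ is time, $x\in\R^3$ is position, and $v\in\R^3$ is velocity. It has the form
\begin{equation}\label{e.boltzmann}
	(\partial_t + v\cdot\nabla_x) f = Q(f,f), \qquad f(0,\cdot,\cdot)=\fin,
\end{equation}
with the collision operator
\begin{equation}\label{e.Q}
	Q(f,\phi)(v) = \int_{\R^3}\int_{\mathbb S^2} |v-v_*|^\gamma\, b(\cos\theta)\,[f(v_*')\phi(v') - f(v_*)\phi(v)] \dd\sigma\dd v_*.
\end{equation}
Here
\[
	v' = \frac{v+v_*}{2} + \frac{|v-v_*|}{2}\sigma, \qquad
	v_*' = \frac{v+v_*}{2} - \frac{|v-v_*|}{2}\sigma, \qquad
	\cos\theta = \sigma\cdot\frac{v-v_*}{|v-v_*|}.
\]
We work with soft potentials and without angular cutoff: for some $c_b>0$,
\[
	\gamma\in(-3,0), \qquad s\in(0,1), \qquad
	c_b\,\theta^{-2-2s} \leq b(\cos\theta) \leq c_b^{-1}\theta^{-2-2s}.
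\]

The question is whether a bound $\fin\leq N\vv^{-q}$, where $\vv=\sqrt{1+|v|^2}$, survives at later times. Such bounds control the nonlocal part of $Q$, so they are a basic ingredient of regularity and continuation results. Henderson, Snelson, and Tarfulea \cite{HST} gave a positive answer under integral bounds on $f$. Their theorem allows slow decay and all soft potentials, and it needs neither periodicity in $x$ nor a lower bound on $f$. The purpose of this paper is to prove it by a much shorter argument. The only facts about $Q$ that we quote are Carleman's change of variables and the cancellation lemma.

\subsection{Main results}

We write $\|f\|_{L^p_k}=\|\vv^k f\|_{L^p}$. Classical solutions are defined in Section~\ref{s.notation}. The first statement is the main decay estimate of \cite{HST} (Theorem~1.1 there, restated in detail as Theorem~3.5).

\begin{theorem}\label{t.main}
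Let $f\geq0$ be a classical solution of \eqref{e.boltzmann} on $[0,T]\times\R^6$, and let $\fin\in L^\infty_q(\R^6)$ with $q>3+\gamma+2s$. Fix $\delta,\eta>0$, put $p=\frac{3}{3+\gamma}+\eta$, and suppose that, for all $(t,x)$,
\begin{equation}\label{e.hydro}
	\int_{\R^3}\vv^{(1+2\gamma+2s+\delta)_+} f(t,x,v)\dd v\leq K_0,
	\qquad
	\int_{\R^3} f^p(t,x,v)\dd v\leq G_0.
\end{equation}
If $-2s<\gamma<-1$, suppose also, as in \cite[Theorem~3.5]{HST}, that
\begin{equation}\label{e.finite}
	\sup_{t,x}\|f(t,x,\cdot)\|_{L^1_{\gamma+2s}(\R^3)}<\infty.
\end{equation}
Then, with $C$ depending only on $q$, $\eta$, $\gamma$, $s$, and $c_b$,
\[
	\|f\|_{L^\infty_q([0,T]\times\R^6)}
	\leq \|\fin\|_{L^\infty_q(\R^6)}\exp\big(CT(K_0+G_0^{1/p})\big).
\]
\end{theorem}

In \cite{HST}, the exponent must satisfy $q>\max\{3+\gamma,2\}+2s$, and a further weighted $L^p$ bound is imposed when $\gamma+2s<0$. Neither restriction is needed here.

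Condition \eqref{e.finite} is the uniform version of the moment condition under which the collision integral converges. Outside the range $-2s<\gamma<-1$, it follows from \eqref{e.hydro}. Inside that range, it is not displayed in \cite[Theorem~1.1]{HST}, but that theorem is deduced from \cite[Theorem~3.5]{HST} with $q_0=2+2s$, which assumes \eqref{e.finite} and gives a constant depending on it. (We refer to the arXiv version throughout.) We do not know whether \eqref{e.finite} can be dropped altogether in this range. We use it only qualitatively, so our constant is independent of it, as announced in \cite[Theorem~1.1]{HST}.

Theorem~\ref{t.main} follows by H\"older's inequality from the next result, in which a single quantity governs the growth of the weighted norm.

\begin{theorem}\label{t.detailed}
Let $f\geq0$ be a classical solution of \eqref{e.boltzmann} on $[0,T]\times\R^6$, and let $\fin\in L^\infty_q(\R^6)$ with $q>3+\gamma+2s$. Suppose that
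\[
	\Lambda:=\sup_{t,x,v}\int_{\R^3}f(t,x,v+w)|w|^\gamma\dd w
	\qquad\text{and}\qquad
	K:=\sup_{t,x}\|f(t,x,\cdot)\|_{L^1_m(\R^3)}
\]
are finite, for some $m$ with $m>1+2\gamma+2s$ and $m\geq\gamma+2s$. Then
\[
	\|f(t)\|_{L^\infty_q(\R^6)}\leq e^{C\Lambda t}\,\|\fin\|_{L^\infty_q(\R^6)},\qquad t\in[0,T],
\]
where $C$ depends only on $q$, $\gamma$, $s$, and $c_b$.
\end{theorem}

The other two results of \cite{HST}, a variant for well-distributed data and a continuation criterion, are derived in \cite[Section~4]{HST} from the decay estimate and earlier work. We do not revisit that derivation.

\subsection{Proof ideas}

Write $v'=v+h$ and $v_*'=v+w$, so that $h\perp w$. For fixed $w$, the singular part of $Q$ is an operator of order $2s$ on a flat disk through $v$. Suppose that $f$ touches a multiple of $\br{\cdot}^{-q}$ from below at $v$.

If $|w|$ or $\br{v+w}$ is less than $\vv/2$, the disk stays away from the region where the barrier is large, and Taylor's formula is enough. For every other $w$, the jumps with $|h|\ll\vv$ are absorbed by the loss term of the longer jumps. What remains is the gain term
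\[
	\Gamma=\int_{|w|\approx\br{v+w}\gtrsim\vv} f(v+w)|w|^{\gamma+2s}
	\int_{h\perp w,\ \vv\lesssim|h|\leq|w|}\frac{f(v+h)}{|h|^{2+2s}}\dd h\dd w,
\]
which has no singularity. Either copy of $f$ can be replaced by the barrier and integrated over a plane. The other copy is then integrated over $\R^3$, where our hypotheses control it.

Replacing $f(v+h)$ leaves a moment of $f$. This shows that $f$ decays at some rate $q_0>3+\gamma+2s$. Once that is known, we may replace $f(v+w)$ instead. This leaves only $f*|\cdot|^\gamma$, whatever the value of $q$, so we pass from $q_0$ to $q$ in one step.

\subsection{Comment on the original proof}

In \cite{HST}, the kernel of the singular part is written as an integral of $f$ over planes, which an $L^1$-norm does not control. The key estimate \cite[Lemma~3.1]{HST} is therefore proved by approximating $f$ with sums of indicators of small balls, justifying the approximation by a preliminary bound, and analyzing cones and slabs for each ball. The exponent is then raised by $|\gamma|$ at a time, using a separate bilinear estimate from \cite[Lemma~2.16]{HSTirregular}, and each step costs one more exponential. Here, Lemma~\ref{l.key} replaces both estimates, and the approximation, the geometric analysis, and the induction all disappear.

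\subsection{Related work}

Pointwise polynomial bounds obtained by integrating over planes go back to Carleman \cite{Carleman} and Arkeryd \cite{Arkeryd}, for the homogeneous equation with cutoff. Comparison principles were developed in that setting by Gamba, Panferov, and Villani \cite{GPV}, and without cutoff by Silvestre \cite{Silvestre}.

For the inhomogeneous non-cutoff equation, Imbert, Mouhot, and Silvestre \cite{IMS} propagated decay of sufficiently high order under hydrodynamic bounds when $\gamma+2s\in[0,2]$; see \cite{CS} for $\gamma+2s>2$. Several of our tools are in \cite{IMS}: the two orders of integration in the Carleman representation, the use of a negative term at the contact point, the use of the barrier on the first argument of $Q$, and the addition of a small correction to the barrier. From \cite{HST} we take the plan of first extracting a low rate of decay from a moment, and the use of a correction that grows in $(x,v)$. Part~(a) of Lemma~\ref{l.key} is a variant of their key estimate, with a new proof.

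The closest recent result is due to Golding, Henderson, and Silvestre \cite{GHS}. For very general kernels and sufficiently large $q$, they bound the growth of the $L^\infty_q$-norm by $\exp(C\int_0^t\|f\|_{L^\infty_{3+\gamma}})$. They too use a nonlinear barrier argument in which the worst nonlocal terms have a good sign. Their controlling norm is a pointwise one, which \eqref{e.hydro} does not bound, so their theorem does not contain Theorem~\ref{t.main}.

\subsection{Notation}\label{s.notation}

The inequality $A\lesssim B$ means $A\leq CB$, with $C$ depending on $\gamma$, $s$, $c_b$, and any exponents named in the statement at hand. We write $A\approx B$ when $A\lesssim B\lesssim A$. The ball of radius $r$ about the origin is $B_r$, and
\[
	\Delta_h\phi(v)=\phi(v+h)+\phi(v-h)-2\phi(v).
\]
We often use that $\br{\cdot}$ is $1$-Lipschitz.

A \emph{classical solution} is a bounded continuous function on $[0,T]\times\R^6$ such that, at each point with $t>0$, the derivative $(\partial_t+v\cdot\nabla_x)f$ along the characteristic exists, $\Delta_hf=O(|h|^{2s+\alpha})$ for some $\alpha>0$, and \eqref{e.boltzmann} holds. This includes the solutions in the kinetic H\"older space $C^{2s+\alpha}_\ell$ considered in \cite{HST}. No pointwise decay is assumed for $t>0$.

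\subsection{Organization of the paper}

Section~\ref{s.prelim} records the form of $Q$ that we use. In Section~\ref{s.decay} we state Lemma~\ref{l.key} and deduce both theorems from it. The lemma is proved in Section~\ref{s.key}.

\section{Preliminaries}\label{s.prelim}

The substitution $\sigma\mapsto-\sigma$ exchanges $v'$ and $v_*'$. Hence $Q(f,f)$ is unchanged if $b(\cos\theta)$ is replaced by $[b(\cos\theta)+b(-\cos\theta)]\mathbf 1_{\theta\leq\pi/2}$. We make this replacement from now on, so that $b\approx\theta^{-2-2s}\mathbf 1_{\theta\leq\pi/2}$.

The vectors $h=v'-v$ and $w=v_*'-v$ satisfy $h\perp w$, $h+w=v_*-v$, and $\tan(\theta/2)=|h|/|w|$. Thus $\theta\leq\pi/2$ exactly when $h$ lies in the disk
\[
	D_w=\{h\in w^\perp : |h|\leq|w|\}.
\]

We quote two classical identities, both also recalled in \cite[Section~2.1]{IMS}. The first is Carleman's change of variables \cite[Lemma~A.1]{Silvestre}: for measurable $\Phi=\Phi(h,w)\geq0$,
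\begin{equation}\label{e.carleman}
	\int_{\R^3}\int_{\mathbb S^2}\frac{|v-v_*|}{4}\,\Phi\dd\sigma\dd v_*
	=\int_{\R^3}\frac1{|w|}\int_{w^\perp}\Phi\dd h\dd w
	=\int_{\R^3}\frac1{|h|}\int_{h^\perp}\Phi\dd w\dd h,
\end{equation}
where planes carry two-dimensional Lebesgue measure. The second is the cancellation lemma \cite[Lemma~1]{ADVW}:
\[
	\int_{\R^3}\int_{\mathbb S^2}|v-v_*|^\gamma\, b(\cos\theta)\,[f(v_*')-f(v_*)]\dd\sigma\dd v_*=c_0\,(f*|\cdot|^\gamma)(v),
\]
where $c_0=2\pi\int_0^{\pi/2}[\cos^{-3-\gamma}(\theta/2)-1]\,b(\cos\theta)\sin\theta\dd\theta$, so that $0<c_0\lesssim1$.

Adding and subtracting $f(v_*')\phi(v)$ in \eqref{e.Q}, we obtain
\begin{equation}\label{e.rep}
\begin{split}
	Q(f,\phi)(v)&=\int_{\R^3}f(v+w)\,L_w\phi(v)\dd w+c_0\,\phi(v)\,(f*|\cdot|^\gamma)(v),\\
	L_w\phi(v)&=\frac12\int_{D_w}\Delta_h\phi(v)\,k(w,h)\dd h.
\end{split}
\end{equation}
Here we used that the kernel
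\begin{equation}\label{e.k}
	k(w,h)=4|w|^{-1}|h+w|^{\gamma-1}b(\cos\theta)\approx|w|^{\gamma+2s}|h|^{-2-2s},\qquad h\in D_w,
\end{equation}
is even in $h$.

As usual, the singular integrals in $\sigma$ are limits of integrals over $\{\theta>\theta_0\}$ as $\theta_0\to0$. Call a continuous function $\phi$ \emph{admissible at $v$} if $|\Delta_h\phi(v)|\leq C\min\{|h|^{2s+\alpha},|h|^s\}$ for some $C,\alpha>0$ and all $h$. For such $\phi$, the integral $\int_{D_w}|\Delta_h\phi(v)|\,k\dd h$ is $O(|w|^{\gamma+2s})$. If also $f\in L^\infty\cap L^1_{\gamma+2s}$, then \eqref{e.rep} converges absolutely, and dominated convergence justifies the limit $\theta_0\to0$.

Finally, \eqref{e.rep} shows that, for $f\geq0$ and $\phi_1,\phi_2$ admissible at $v$,
\begin{equation}\label{e.monotone}
	\phi_1\leq\phi_2\ \text{ and }\ \phi_1(v)=\phi_2(v)
	\quad\Longrightarrow\quad
	Q(f,\phi_1)(v)\leq Q(f,\phi_2)(v).
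\end{equation}

\section{Polynomial decay of solutions}\label{s.decay}

\subsection{Upper bounds for $Q$ at a contact point}

Our barriers are multiples of
\begin{equation}\label{e.g}
	g(v)=\vv^{-q}+\mu\vv^{-q_0},\qquad 3+\gamma+2s<q_0\leq q,\quad \mu\geq0.
\end{equation}
In the following lemma, $F$ should be thought of as a slight truncation of $f$.

\begin{lemma}\label{l.key}
Let $g$ be given by \eqref{e.g}, and let $0\leq F\leq f$ with $f\in L^\infty(\R^3)\cap L^1_{\gamma+2s}(\R^3)$. Suppose that $F/g$ attains its maximum over $\R^3$ at $v$, that $F$ is admissible at $v$, and that $(f*|\cdot|^\gamma)(v)\leq\Lambda$.
\begin{enumerate}
\item[(a)] If $\mu=0$, $m\geq\gamma+2s$, and $q\leq 2+m-\gamma$, then
\[
	Q(f,F)(v)\lesssim\big(\Lambda+\|f\|_{L^1_m}\big)F(v).
\]
\item[(b)] If $f\leq Sg$ on $\R^3$ for a constant $S$, then
\[
	Q(f,F)(v)\lesssim\Lambda\,S\,g(v).
\]
\end{enumerate}
The implied constants may depend on $q$, $q_0$, and, in {\rm(a)}, on $m$. They do not depend on $\mu$.
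\end{lemma}

The proof is given in Section~\ref{s.key}.

\subsection{Existence of contact points}

The next lemma deals with the lack of compactness in $x$ and $v$.

\begin{lemma}\label{l.contact}
Let $f$ be as in Theorem~\ref{t.detailed}, let $g=g(v)$ be positive and continuous, and let $\beta,N\geq0$. Suppose that $\fin\leq Ng$, but that $f\leq Ne^{\beta t}g$ fails somewhere in $[0,T]\times\R^6$. Then there are a point $(t_0,x_0,v_0)$ and a function $0\leq F\leq f(t_0,x_0,\cdot)$, admissible at $v_0$, such that $F/g$ attains its maximum at $v_0$ and
\[
	F(v_0)>Ne^{\beta t_0}g(v_0),\qquad
	\beta F(v_0)\leq Q\big(f(t_0,x_0,\cdot),F\big)(v_0).
\]
\end{lemma}

\begin{proof}
We first construct a growing supersolution. Put $\rho=(1+|x|^2+|v|^2)^{1/2}$. Taylor's formula for $|h|\leq\rho/2$, and the trivial bound otherwise, give $|\Delta_h\rho^s|\lesssim\min\{\rho^{s-2}|h|^2,|h|^s\}$. By \eqref{e.k},
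\[
	|L_w\rho^s|\lesssim\rho^{-s}|w|^{\gamma+2s}
	\lesssim\rho^s\big(|w|^\gamma+\br{v+w}^{\gamma+2s}\big).
\]
For the last step, note that either $|w|\leq2\rho$ or $|w|\approx\br{v+w}$. Since $m\geq\gamma+2s$, it follows that $Q(f,\rho^s)\lesssim(\Lambda+K)\rho^s$. Also $|v\cdot\nabla_x\rho^s|\leq\rho^s$. So, for $\lambda$ large, $\Psi=e^{\lambda t}\rho^s$ satisfies
\[
	(\partial_t+v\cdot\nabla_x)\Psi\geq Q(f,\Psi).
\]

Choose $\eps>0$ so small that $f-\eps\Psi>Ne^{\beta t}g$ at some point. Since $f$ is bounded, the set $\{f\geq\eps\Psi\}$ is compact. Hence $e^{-\beta t}(f-\eps\Psi)/g$ attains its maximum $A>N$ at some $z_0=(t_0,x_0,v_0)$, and $t_0>0$ because $\fin\leq Ng$. Set
\[
	F=(f-\eps\Psi)_+(t_0,x_0,\cdot).
\]
Then $F\leq Ae^{\beta t_0}g$, with equality at $v_0$. Moreover, $F$ is bounded and equals $f-\eps\Psi$ near $v_0$, so it is admissible there. The function $f-\eps\Psi-Ae^{\beta t}g$ is nonpositive and vanishes at $z_0$, so its derivative along the characteristic is nonnegative at $z_0$. Using the equation and then \eqref{e.monotone}, we find that, at $z_0$,
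\[
	\beta F(v_0)\leq(\partial_t+v\cdot\nabla_x)(f-\eps\Psi)\leq Q(f,f-\eps\Psi)\leq Q(f,F).\qedhere
\]
\end{proof}

\subsection{Proving Theorems \ref{t.main} and \ref{t.detailed}}

\begin{proof}[Proof of Theorem~\ref{t.detailed}]
We may assume $\Lambda>0$, since otherwise $f\equiv0$. Put $N_0=\|\fin\|_{L^\infty_q}$ and $q_0=\min\{q,\,2+m-\gamma\}$. The condition $m>1+2\gamma+2s$ ensures that $q_0>3+\gamma+2s$.

\smallskip
{\bf Step one: $f$ lies in $L^\infty_{q_0}$.} Suppose that $f\leq N_0e^{\beta t}\vv^{-q_0}$ fails somewhere. Lemma~\ref{l.contact} and Lemma~\ref{l.key}(a), both with $g=\vv^{-q_0}$, give
\[
	\beta F(v_0)\lesssim(\Lambda+K)F(v_0),\qquad F(v_0)>0.
\]
This is impossible for large $\beta$. Hence $f\in L^\infty_{q_0}([0,T]\times\R^6)$.

\smallskip
{\bf Step two: the estimate in $L^\infty_q$.} Take $g$ as in \eqref{e.g} with $\mu>0$. Let $C_0$ be the constant in Lemma~\ref{l.key}(b), and let $\beta=2C_0\Lambda$. By step one,
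\[
	M:=\sup_{[0,T]\times\R^6}e^{-\beta t}f/g<\infty.
\]
Suppose that $M>N_0$. Apply Lemma~\ref{l.contact} with $N=\max\{N_0,M/2\}<M$, and then Lemma~\ref{l.key}(b) with $S=Me^{\beta t_0}$. This gives
\[
	\frac{\beta M}{2}\,e^{\beta t_0}g(v_0)<\beta F(v_0)\leq C_0\Lambda M e^{\beta t_0}g(v_0),
\]
which contradicts the choice of $\beta$. Thus $M\leq N_0$. Since $\beta$ does not depend on $\mu$, we may let $\mu\to0$ to obtain
\[
	f(t,x,v)\leq N_0\,e^{2C_0\Lambda t}\vv^{-q}.
\]
In particular $f\in L^\infty_q$, so step two also applies with $q_0=q$. With that choice, $C_0$ depends only on $q$, $\gamma$, $s$, and $c_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Take $m=\max\{(1+2\gamma+2s+\delta)_+,\,\gamma+2s\}$. If $\gamma\geq-1$ or $\gamma\leq-2s$, the maximum is the first entry, and $K\leq K_0$. Otherwise $K<\infty$ by \eqref{e.hydro} and \eqref{e.finite}. Since $p>3/(3+\gamma)$, the conjugate exponent satisfies $p'\gamma>-3$. Splitting the convolution at $|w|=1$ gives
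\[
	\Lambda\leq K_0+\big\||\cdot|^\gamma\big\|_{L^{p'}(B_1)}G_0^{1/p}<\infty,
\]
and Theorem~\ref{t.detailed} yields the claim.
\end{proof}

\section{The main estimate on the collision operator: Lemma \ref{l.key}}\label{s.key}

Throughout this section, $R=\vv$ and
\[
	W=\big\{w\in\R^3 : |w|\geq R/2\ \text{ and }\ \br{v+w}\geq R/2\big\}.
\]
The numbers $|w|$ and $\br{v+w}$ differ by at most $R$, so
\begin{equation}\label{e.W}
	|w|/3\leq\br{v+w}\leq3|w|\qquad\text{for } w\in W.
\end{equation}

\subsection{Reduction to a gain term}

Treating the two terms of $g$ separately, we see that, uniformly in $\mu$,
\begin{equation}\label{e.g-bounds}
	g(u)\lesssim\Big(\frac{R}{\br u}\Big)^{q_0}g(v)
	\quad\text{and}\quad
	|D^2g(u)|\lesssim\frac{g(v)}{R^2}
	\qquad\text{if }\br u\geq R/2.
\end{equation}
Because $F/g$ is maximal at $v$, this implies
\[
	\Delta_hF(v)\leq\frac{F(v)}{g(v)}\,\Delta_hg(v)\lesssim F(v)\frac{|h|^2}{R^2}
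	\qquad\text{if }\br{v\pm h}\geq R/2.
\]
Indeed, use Taylor's formula when $|h|\leq R/2$, and $g(v\pm h)\lesssim g(v)$ otherwise. Integrating against \eqref{e.k}, we get a constant $C_1$ such that
\begin{equation}\label{e.near}
	\frac12\int_{D_w\cap B_r}\Delta_hF(v)\,k(w,h)\dd h\leq C_1F(v)\,|w|^{\gamma+2s}\,\frac{r^{2-2s}}{R^2},
\end{equation}
provided that $\br{v+h}\geq R/2$ for all $h\in D_w\cap B_r$.

\smallskip
{\bf Case one: $w\notin W$.} Here $|w|\leq3R/2$, and $\br{v+h}\geq R/2$ on the whole disk $D_w$. The second claim is clear if $|w|<R/2$. If instead $\br{v+w}<R/2$, it follows from conservation of energy: for $h\perp w$,
\[
	\br{v+h}^2+\br{v+w}^2=\vv^2+\br{v+h+w}^2\geq R^2.
\]
So \eqref{e.near} applies with $r=|w|$, and it gives $L_wF(v)\lesssim F(v)|w|^\gamma$.

\smallskip
{\bf Case two: $w\in W$.} Let $r=\kappa R$ with $0<\kappa\leq1/4$, so that \eqref{e.near} applies. The disk $D_w$ has radius at least $2r$, so the lower bound in \eqref{e.k} gives
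\[
	\int_{D_w\setminus B_r}k(w,h)\dd h\geq c_1|w|^{\gamma+2s}r^{-2s},
\]
with $c_1>0$ independent of $\kappa$. Therefore
\[
	L_wF(v)\leq(C_1\kappa^2-c_1)\,F(v)\,|w|^{\gamma+2s}r^{-2s}+\int_{D_w\setminus B_r}F(v+h)\,k(w,h)\dd h.
\]
We fix $\kappa=\min\{1/4,\sqrt{c_1/C_1}\}$ and drop the first term, which is then nonpositive. From now on, $r=\kappa R\approx R$.

\smallskip
Inserting both cases into \eqref{e.rep}, we arrive at
\begin{equation}\label{e.reduction}
\begin{split}
	Q(f,F)(v)&\lesssim\Lambda F(v)+\Gamma,\\
	\Gamma&:=\int_Wf(v+w)|w|^{\gamma+2s}\int_{D_w\setminus B_r}\frac{F(v+h)}{|h|^{2+2s}}\dd h\dd w.
\end{split}
\end{equation}

\subsection{Proof of Lemma \ref{l.key}(a)}

We integrate in $h$ first. Put $a=2+m-\gamma$, so that $a\geq q$ and $a\geq2+2s$. Since $F/g$ is maximal at $v$ and $\mu=0$,
\[
	F(v+h)\leq F(v)\Big(\frac{R}{\br{v+h}}\Big)^q\leq F(v)\big(1+R^a\br{v+h}^{-a}\big).
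\]
The integral of $\br{\cdot}^{-a}$ over any plane is at most $2\pi/(a-2)$. Hence, for $w\in W$,
\[
	\int_{D_w\setminus B_r}\frac{F(v+h)}{|h|^{2+2s}}\dd h
	\lesssim F(v)\big(R^{-2s}+R^{a-2-2s}\big)
	\lesssim F(v)\,|w|^{m-\gamma-2s},
\]
because $1\leq R\leq2|w|$ and $a-2-2s=m-\gamma-2s\geq0$. By \eqref{e.W},
\[
	\Gamma\lesssim F(v)\int_Wf(v+w)|w|^m\dd w\lesssim F(v)\,\|f\|_{L^1_m}.
\]
Together with \eqref{e.reduction}, this proves (a).\qed

\subsection{Proof of Lemma \ref{l.key}(b)}

We integrate in $w$ first. For $w\in W$, the hypothesis $f\leq Sg$, together with \eqref{e.g-bounds} and \eqref{e.W}, gives
\[
	f(v+w)\lesssim S\,g(v)\,R^{q_0}|w|^{-q_0}.
\]
Insert this bound and $F\leq f$ into $\Gamma$, enlarge $W$ to $\R^3$, and exchange the integrals by \eqref{e.carleman}. The exchange produces a factor $|w|/|h|$, so
\[
	\Gamma\lesssim S\,g(v)\,R^{q_0}\int_{\R^3\setminus B_r}\frac{f(v+h)}{|h|^{3+2s}}
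	\int_{w\perp h,\ |w|\geq|h|}|w|^{1+\gamma+2s-q_0}\dd w\dd h.
\]
Since $q_0>3+\gamma+2s$, the inner integral converges and equals $2\pi|h|^{3+\gamma+2s-q_0}/(q_0-3-\gamma-2s)$. Thus
\[
	\Gamma\lesssim S\,g(v)\int_{\R^3\setminus B_r}f(v+h)\,|h|^\gamma\Big(\frac{R}{|h|}\Big)^{q_0}\dd h
	\leq\kappa^{-q_0}\Lambda\,S\,g(v).
\]
Since also $F(v)\leq Sg(v)$, part (b) follows from \eqref{e.reduction}.\qed

\begin{thebibliography}{10}

\bibitem{ADVW}
R.~Alexandre, L.~Desvillettes, C.~Villani, and B.~Wennberg.
\newblock Entropy dissipation and long-range interactions.
\newblock {\em Arch. Ration. Mech. Anal.}, 152:327--355, 2000.

\bibitem{Arkeryd}
L.~Arkeryd.
\newblock $L^\infty$ estimates for the space-homogeneous Boltzmann equation.
\newblock {\em J. Statist. Phys.}, 31:347--361, 1983.

\bibitem{CS}
S.~Cameron and S.~Snelson.
\newblock Velocity decay estimates for Boltzmann equation with hard potentials.
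\newblock arXiv:1910.01613.

\bibitem{Carleman}
T.~Carleman.
\newblock Sur la th\'eorie de l'\'equation int\'egrodiff\'erentielle de Boltzmann.
\newblock {\em Acta Math.}, 60:91--146, 1933.

\bibitem{GPV}
I.~M. Gamba, V.~Panferov, and C.~Villani.
\newblock Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation.
\newblock {\em Arch. Ration. Mech. Anal.}, 194:253--282, 2009.

\bibitem{GHS}
W.~Golding, C.~Henderson, and L.~Silvestre.
\newblock Pointwise bounds and obstructions to blowup for the Landau and Boltzmann equations.
\newblock arXiv:2605.20426, 2026.

\bibitem{HSTirregular}
C.~Henderson, S.~Snelson, and A.~Tarfulea.
\newblock Classical solutions of the Boltzmann equation with irregular initial data.
\newblock arXiv:2207.03497.

\bibitem{HST}
C.~Henderson, S.~Snelson, and A.~Tarfulea.
\newblock Decay estimates and continuation for the non-cutoff Boltzmann equation.
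\newblock {\em Math. Ann.}, 2025. arXiv:2311.02235.

\bibitem{IMS}
C.~Imbert, C.~Mouhot, and L.~Silvestre.
\newblock Decay estimates for large velocities in the Boltzmann equation without cutoff.
\newblock {\em J. \'Ec. polytech. Math.}, 7:143--184, 2020.

\bibitem{Silvestre}
L.~Silvestre.
\newblock A new regularization mechanism for the Boltzmann equation without cut-off.
\newblock {\em Comm. Math. Phys.}, 348:69--100, 2016.

\end{thebibliography}

\end{document}
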